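\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,esint,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\ric}{\operatorname{Ric}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\A}{\mathcal A}

\begin{document}

\title[Optimal gradient estimates for $\Delta_pu-|\nabla u|^q=0$]{Optimal gradient estimates for $\Delta_pu-|\nabla u|^q=0$ under a lower Ricci curvature bound and the limit $p\to1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ solve $\Delta_pu=|\nabla u|^q$, with $p>1$ and $q>p-1$, on a ball $B_R(o)$ of a complete $n$-manifold with $\ric\ge-(n-1)\kappa g$. We prove that
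\[
|\nabla u|^{q-p+1}(o)\le(n-1)\sqrt\kappa+C_n\frac{q+1}{(q-p+1)R},
\]
where $C_n$ depends on the dimension alone, and that the error decays exponentially in $\sqrt\kappa R$. We also show that the $(q-p+1)$-th power of the best constant in the estimate of Han, He and Wang is comparable to $q/(q-p+1)$, for all $p$ and $q$, up to dimensional factors. For $q=p$ we obtain a Cheng--Yau estimate for $p$-harmonic functions which is uniform as $p\to1$ under a Ricci bound only. This answers a question left open by Kotschwar--Ni and Wang--Zhang, and gives an interior estimate for the weak inverse mean curvature flow.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
The value of a local gradient estimate lies largely in what its constant depends on. The estimate of Cheng and Yau \cite{CY} for positive harmonic functions involves only the dimension and a lower Ricci bound, and so it yields Liouville theorems and Harnack inequalities on a wide class of manifolds.

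We study the quasilinear Hamilton--Jacobi equation
\begin{equation}\label{hj}
\Delta_pu-|\nabla u|^q=0,\qquad p>1,\quad m:=q-p+1>0.
\end{equation}
Throughout, $(M,g)$ is a complete Riemannian manifold of dimension $n\ge2$ with $\ric\ge-(n-1)\kappa g$, where $\kappa\ge0$.

Lions \cite{Li} treated \eqref{hj} for $p=2$ in Euclidean space. Bidaut-V\'eron, Garcia-Huidobro and V\'eron \cite{BGV} treated the quasilinear case, on manifolds under further assumptions on the sectional curvature or the convexity radius. Han, He and Wang \cite{HHW} removed those assumptions. By Nash--Moser iteration they showed that every solution on $B_R(o)$ satisfies
\begin{equation}\label{hhw}
\sup_{B_{R/2}(o)}|\nabla u|\le C_{n,p,q}\Big(\frac{1+\sqrt\kappa R}{R}\Big)^{1/m}.
\end{equation}
Their constant is not explicit, and their argument degenerates as $p\to1$.

This degeneration matters most when $q=p$. Then $u=-(p-1)\log v$ for a positive $p$-harmonic function $v$, and R.~Moser \cite{Mo} used the limit $p\to1$ to construct weak inverse mean curvature flows in the sense of \cite{HI}. Kotschwar and Ni \cite{KN} proved \eqref{hhw} for $q=p$, with a constant that stays bounded as $p\to1$, under a lower bound on the \emph{sectional} curvature. They expected a Ricci bound to suffice. Wang and Zhang \cite{WZ} confirmed this for each fixed $p$. They pointed out that their constant blows up as $p\to1$, and left open whether this can be avoided. The recent interior estimate for weak flows of Chen and Lien \cite{CL} (see also \cite{BMRSX}) still assumes a sectional bound for this reason.

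The sharp dependence on $\kappa$ has been studied separately. Sung and Wang \cite{SW} proved $|\nabla u|\le(n-1)\sqrt\kappa$ for entire solutions with $q=p$. For $p=q=2$, Munteanu \cite{Mu} found a local version with an exponentially small error.

To state our results, put
\[
\Phi_\kappa(t)=\frac{(n-1)\sqrt\kappa}{1-e^{-(n-1)\sqrt\kappa\,t}}\quad(\kappa>0),\qquad\Phi_0(t)=\frac1t .
\]
This function is decreasing, and $1/t\le\Phi_\kappa(t)\le(n-1)\sqrt\kappa+1/t$. Our main theorem is the following.

\begin{thm}\label{t1}
There is a constant $C_n$, depending only on $n$, such that for all $p>1$ and $q>p-1$ every solution $u\in C^1(B_R(o))$ of \eqref{hj} satisfies
\[
|\nabla u|^{m}(o)\le\Phi_\kappa\Big(\frac{mR}{C_n(q+1)}\Big)\le(n-1)\sqrt\kappa+C_n\frac{q+1}{mR}.
\]
\end{thm}

For small $q$ the factor $q+1$ can be improved, at the cost of the coefficient of $\sqrt\kappa$.

\begin{thm}\label{t2}
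Under the same assumptions, and with a larger $C_n$,
\[
|\nabla u|^{m}(o)\le C_n\Big(\sqrt\kappa+\frac{q}{mR}\Big).
\]
\end{thm}

Both estimates are matched by examples.

\begin{thm}\label{t3}
For all $n,p,q,\kappa,R$ as above, there is a smooth solution of \eqref{hj} on a ball $B_R(o)$ of the simply connected space of curvature $-\kappa$ with
$|\nabla u|^m(o)\ge\Phi_\kappa(5mR/q)$.
\end{thm}

\begin{cor}\label{c1}
For all $p>1$ and $q>p-1$, the best constant in \eqref{hhw} satisfies
\[
\frac15\cdot\frac{q}{q-p+1}\le\big(C_{n,p,q}\big)^{q-p+1}\le2C_n\frac{q}{q-p+1}.
\]
\end{cor}

\begin{rem}\leavevmode
\begin{itemize}
\item Letting $R\to\infty$ in Theorem \ref{t1} gives the sharp bound $|\nabla u|^m\le(n-1)\sqrt\kappa$ for entire solutions. Thus the theorem contains the estimates of \cite{HHW,SW,WZ} quoted above, and it extends the type of estimate in \cite{Mu} to all $p$ and $q$.
\item For $q\ge1$, Theorems \ref{t1} and \ref{t3} differ only by a dimensional factor in the argument of $\Phi_\kappa$. For $\kappa=0$, Theorems \ref{t2} and \ref{t3} do so for all $q$.
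\item Two points remain open. We do not know whether $q+1$ can be replaced by $q$ in Theorem \ref{t1} when $\kappa>0$ and $q\to0$, and we do not find the best value of $C_n$.
\end{itemize}
\end{rem}

The case $q=p$ answers the question of \cite{KN,WZ}.

\begin{cor}\label{c2}
Let $p>1$ and let $v$ be a positive $p$-harmonic function on $B_R(o)$. Then
\[
(p-1)\frac{|\nabla v|}{v}(o)\le(n-1)\sqrt\kappa+\frac{2C_np}{R}.
\]
\end{cor}

With the approximation theorem of \cite{CL} we can pass to $p=1$.

\begin{cor}\label{c3}
Every locally Lipschitz weak solution of the inverse mean curvature flow $\di(\nabla u/|\nabla u|)=|\nabla u|$ on $B_R(o)$ satisfies
\[
|\nabla u|(x)\le(n-1)\sqrt\kappa+\frac{2C_n}{R-d(o,x)}\qquad\text{for a.e. }x\in B_R(o).
\]
\end{cor}

Let us describe the main difficulty. As $p\to1$, the linearized operator loses its ellipticity in the direction of $\nabla u$, and becomes a heat operator along the level sets. The maximum principle then calls for a Hessian comparison theorem. The usual iteration calls for a Sobolev inequality on the level sets, which is delicate under a Ricci bound (see \cite{De} for recent work). We use neither. Instead we pair the flux of the Bochner formula with a $1$-form proportional to $du$. The divergence of the flux and the exterior derivative of the form are both controlled by the degenerate energy. A quantitative form of the div--curl lemma of Murat and Tartar \cite{Mur} then supplies the gain needed for a De Giorgi iteration. It rests on the Bochner formula for $1$-forms, where only the Ricci curvature appears.

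We also use three known ideas: the doubling of variables of \cite{IL,AC}, an identity of the type used by Serrin and Zou \cite{SZ}, and a point selection argument as in \cite{PQS}.

Section \ref{s2} contains the notation, a pointwise inequality and the div--curl estimate. Theorem \ref{t1} is proved in Section \ref{s3}, and Theorem \ref{t2} in Section \ref{s4}. The examples and the corollaries are in Section \ref{s5}.

\section{Preliminaries}\label{s2}
Unless we say otherwise, $C$ denotes a constant depending only on $n$. Given $x_0\in M$, we write $r=d(x_0,\cdot)$ and $B_t=B_t(x_0)$. The volume of a set $A$ is $|A|$. We put
\[
a=\frac1m,\qquad\beta=\frac{p-1}m,\qquad\Lambda=1+a+\beta=\frac{q+1}m,\qquad h_0=(n-1)\sqrt\kappa .
\]

\begin{defn}
A solution of \eqref{hj} on an open set is a $C^1$ function which satisfies the equation in the sense of distributions.
\end{defn}

A solution is smooth where its gradient does not vanish. There we set
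\[
w=|\nabla u|,\qquad h=w^m,\qquad\nu=\nabla u/w,\qquad H=\di\nu .
\]
The functions $w$ and $h$ are defined and continuous everywhere. We write $\phi_\nu=\la\nabla\phi,\nu\ra$, and $\Pi$ is the projection onto $\nu^\perp$. If $u$ solves \eqref{hj} for $g$, then $t^{1-a}u$ solves it for $t^2g$. This scaling multiplies distances by $t$, and divides $h$ and $h_0$ by $t$.

The comparison theorems give $\Delta r\le(n-1)/r+h_0$, and $|B_t|\le t^ne^{h_0t}|B_1|$ for $t\ge1$. At a cut point we replace $r$ by a smooth upper support function, following Calabi. We need the following known results.

\begin{lem}\label{known}
Let $h_0\le1$ and $n'=\max\{n,3\}$, and let $B$ be a ball of radius between $1$ and $\rho$. The following hold with $C=C(n,\rho)$.
\begin{enumerate}
\item (Saloff-Coste \cite{SC1}) For $\phi\in W^{1,2}_0(B)$,
\[
\Big(\fint_B|\phi|^{\frac{2n'}{n'-2}}\Big)^{\frac{n'-2}{n'}}\le C\fint_B\big(|\nabla\phi|^2+\phi^2\big).
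\]
\item (\cite{Bu,SC2}) For Lipschitz $\phi$ we have $\fint_B|\phi-\fint_B\phi|\le C\fint_B|\nabla\phi|$. If $\phi$ has compact support in $B$, then also
$\big(\fint_B|\phi|^{\frac n{n-1}}\big)^{\frac{n-1}n}\le C\fint_B(|\nabla\phi|+|\phi|)$.
\item (Cheeger--Colding \cite{CC}) For each $x$ there is a smooth $\phi:M\to[0,1]$, equal to $1$ on $B_1(x)$ and supported in $B_2(x)$, with $|\nabla\phi|+|\Delta\phi|\le C$.
\end{enumerate}
\end{lem}

When $h_0\le1$, Bochner's formula shows that every compactly supported $1$-form $\xi$ of class $W^{1,2}$ satisfies
\begin{equation}\label{boch}
\int|\nabla\xi|^2\le\int\big(|d\xi|^2+(\di\xi)^2+|\xi|^2\big).
\end{equation}
We also recall that, for any smooth vector field $X$,
\begin{equation}\label{vf}
\di(\nabla_XX)=X(\di X)+\tr(\nabla X)^2+\ric(X,X).
\end{equation}

The next lemma is a form of the Bochner formulas of \cite{KN,HHW}.

\begin{lem}\label{point}
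Let $\A=h^{-1}(a\Pi+\beta\,\nu\otimes\nu)$. On $\{h>0\}$ we have
\begin{gather}
H=h-(p-1)w_\nu/w=h-\beta h_\nu/h,\label{H}\\
\di(\A\nabla h)-h_\nu\ge\frac{h^2-h_0^2}{n-1}-\beta|h_\nu|-\beta^2\frac{h_\nu^2}{h^2}.\label{ph}
\end{gather}
\end{lem}

\begin{proof}
Expanding $\di(w^{p-1}\nu)=w^q$ gives \eqref{H}. We have $\nabla_\nu\nu=\Pi\nabla\log w=a\Pi\nabla h/h$. Moreover $\tr(\nabla\nu)^2$ is the squared norm of the second fundamental form of the level set, so it is at least $H^2/(n-1)$. Put $\tau=\beta h_\nu/h$, so that $H=h-\tau$ and $H_\nu=h_\nu-\di(\tau\nu)+\tau H$. Then \eqref{vf} with $X=\nu$ gives
\[
\di(\A\nabla h)-h_\nu\ge\tau H+\frac{H^2-h_0^2}{n-1}=\frac{h^2-h_0^2}{n-1}+\frac{n-3}{n-1}h\tau-\frac{n-2}{n-1}\tau^2 .
\]
This implies \eqref{ph}.
\end{proof}

The following div--curl estimate takes the place of the Sobolev inequality. In it, and in Section \ref{s33}, integrals and norms refer to the measure $\mu(A)=|A|/|B_2|$.

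\begin{lem}\label{dc}
Let $h_0\le1$. Let $V$ be a vector field and $\omega$ a $1$-form, both in $C^1_c(B_1)$ and both vanishing outside a set $D$. Then
\[
\Big|\int\omega(V)\Big|\le C\mu(D)^{\frac1{2n'}}\Big(\|\omega\|_\infty\|\di V\|_1+\|V\|_2\big(\|d\omega\|_2+\|\omega\|_2\big)\Big).
\]
\end{lem}

\begin{proof}
We may assume $D\subset B_1$. Let $\phi\in W^{1,2}_0(B_2)$ solve $\Delta\phi-\phi=\di\omega$. Then $\|\phi\|_{W^{1,2}}\le\|\omega\|_2$ and $\phi\in W^{2,2}_{\rm loc}$. For $t\ge0$ let $A_t=\{\phi>t\}$. Testing with $(\phi-t)_+$ gives
\[
\|(\phi-t)_+\|_{W^{1,2}}^2\le\|\omega\|^2_\infty\,\mu(A_t\cap D).
\]
By Lemma \ref{known}(1), for $t'>t$,
\[
(t'-t)^2\mu(A_{t'})^{1-\frac2{n'}}\le C\|\omega\|_\infty^2\,\mu(D)^{\frac1{n'}}\mu(A_t)^{1-\frac1{n'}}.
\]
Stampacchia's iteration lemma, applied to $\phi$ and to $-\phi$, yields
\[
\|\phi\|_\infty\le C\|\omega\|_\infty\,\mu(D)^{\frac1{2n'}}.
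\]

The form $\xi=\omega-d\phi$ satisfies $d\xi=d\omega$, $\di\xi=-\phi$ and $\|\xi\|_2\le2\|\omega\|_2$. Let $\chi\in C_c^\infty(B_2)$ equal $1$ on $B_1$, with $0\le\chi\le1$ and $|\nabla\chi|\le2$. By \eqref{boch}, $\|\chi\xi\|_{W^{1,2}}\le C(\|d\omega\|_2+\|\omega\|_2)$. H\"older's inequality, and Lemma \ref{known}(1) applied to $|\chi\xi|$, give
\[
\|\xi\|_{L^2(D)}\le C\mu(D)^{\frac1{n'}}\big(\|d\omega\|_2+\|\omega\|_2\big).
\]
The lemma follows from $\int\omega(V)=-\int\phi\di V+\int\xi(V)$.
\end{proof}

\section{Gradient estimates with a dimensional constant}\label{s3}
Theorem \ref{t1} will follow by applying one statement at a sequence of scales.

\begin{prop}\label{step}
There is $N=N(n)$ with the following property. Let $0<\delta\le1$ and $L=N\Lambda$, and let $u$ be a solution near $\overline{B_L}$. If
\begin{equation}\label{norm}
h_0\le1-\delta\qquad\text{and}\qquad h\le1+\delta
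\end{equation}
on $B_L$, then $h(x_0)\le1$.
\end{prop}

In Sections \ref{s31}--\ref{s33} we prove this when $p\le2$ or $m\le1$. The remaining case is treated in Section \ref{s34}.

\subsection{An integral inequality}\label{s31}
Assume \eqref{norm} on an open set, and put
\[
s=a+\beta,\qquad\Xi=\frac{\Lambda^2}s=s+2+\frac1s,\qquad F=\frac{h-1}\delta+\frac12,\qquad Q=\la\A\nabla F,\nabla F\ra .
\]
Then $F\le3/2$. On $\{F>0\}$ we have $1/2<h\le2$ and $h^2-h_0^2\ge\delta/4$. Let $c=1/(4n-4)$. On this set Lemma \ref{point} gives
\begin{gather}
\di(\A\nabla F)-F_\nu\ge c-\beta|F_\nu|-4\beta^2F_\nu^2,\qquad|H|\le2+2\beta|F_\nu|,\label{pF}\\
a|\Pi\nabla F|^2+\beta F_\nu^2\le2Q,\qquad|\A\nabla F|^2\le2sQ.\label{Q}
\end{gather}
For $t\ge0$ and $k\ge64\,\Xi/c$ define
\[
f=(F-t)_+,\qquad Y=\frac{f^{k+1}}{k+1}\nu-f^k\A\nabla F .
\]
The field $Y$, extended by zero where $f=0$, is of class $C^1$.

\begin{lem}\label{energy}
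There is $C_1=C_1(n)$ such that, for every compactly supported Lipschitz $\eta\ge0$,
\[
\int\eta^2\big(f^k+kf^{k-1}Q+|\di Y|\big)\le C_1\frac sk\int f^k|\nabla\eta|^2 .
\]
\end{lem}

\begin{proof}
By \eqref{pF} and $f\le2$,
\begin{align*}
-\di Y&=kf^{k-1}Q+f^k\big(\di(\A\nabla F)-F_\nu\big)-\frac{f^{k+1}}{k+1}H\\
&\ge kf^{k-1}Q+f^k\Big(\frac{3c}4-2\beta|F_\nu|-4\beta^2F_\nu^2\Big)
\ge kf^{k-1}Q+f^k\Big(\frac c2-\frac8c\beta^2F_\nu^2\Big).
\end{align*}
Since $f\beta^2F_\nu^2\le4\beta Q$ and $k\ge64\beta/c$, we get
\begin{equation}\label{divY}
-\di Y\ge\frac k2f^{k-1}Q+\frac c2f^k\ge0 .
\end{equation}
Hence, by \eqref{Q} and Young's inequality,
\begin{align*}
\int\eta^2|\di Y|&=2\int\eta\la Y,\nabla\eta\ra\le\int f^k\eta|\nabla\eta|\Big(\frac4k+2\sqrt{2sQ}\Big)\\
&\le\int\eta^2\Big(\frac k4f^{k-1}Q+\frac c4f^k\Big)+\Big(\frac{16}{ck^2}+\frac{16s}k\Big)\int f^k|\nabla\eta|^2 .
\end{align*}
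By \eqref{divY}, the first integral on the last line is at most half of the left side. Since $1/k\le1/\Xi\le s$, the lemma follows.
\end{proof}

\subsection{The volume of a superlevel set}\label{s32}
\begin{lem}\label{small}
There is $K=K(n)$ such that, if $N\ge4$ and \eqref{norm} holds on $B_L$ with $L=N\Lambda$, then
\[
|\{F>1/4\}\cap B_1|\le e^{(3K-nN)\Xi}|B_1| .
\]
\end{lem}

\begin{proof}
Let $K=\max\{64/c,\,16n^2C_1\}$, $k=K\Xi$, $t=0$ and $\sigma=2n\Lambda/s\ge2n$. Take $\eta=(e^{-\sigma r}-e^{-\sigma L})_+$. On $B_L$ we have $|\nabla\eta|^2\le2\sigma^2(\eta^2+e^{-2\sigma L})$, and $2\sigma^2C_1s/k\le1/2$. Lemma \ref{energy} therefore gives
\[
\int\eta^2f^k\le e^{-2\sigma L}\int_{B_L}f^k\le2^ke^{-2\sigma L}L^ne^L|B_1|\le2^ke^{-\sigma L}|B_1| .
\]
On $B_1$ we have $\eta\ge e^{-\sigma}/2$. So the volume in question is at most
\[
4\cdot8^ke^{2\sigma-\sigma L}|B_1|\le e^{3k-\sigma L/2}|B_1|.
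\]
Finally, $\sigma L/2=nN\Xi$.
\end{proof}

\subsection{De Giorgi iteration (the case $p\le2$ or $m\le1$)}\label{s33}
The point of the next lemma is that its threshold does not degenerate as $p\to1$.

\begin{lem}\label{dg}
Suppose $p\le2$ or $m\le1$, and let \eqref{norm} hold on $B_2$. There is $C_2=C_2(n)$ such that
\[
|\{h>1-\delta/4\}\cap B_1|\le e^{-C_2\Xi}|B_2|\quad\text{implies}\quad h(x_0)\le1 .
\]
\end{lem}

\begin{proof}
We have $a,\beta\le s\le\Xi$. Since $m=p/s$, the hypothesis also gives $1/a\le2\Xi$. Fix $k=64\,\Xi/c$. For $j\ge0$ put
\[
t_j=\tfrac12-2^{-j-2},\qquad\rho_j=\tfrac12+2^{-j-1},\qquad D_j=\{F>t_j\}\cap B_{\rho_j},\qquad\mu_j=\mu(D_j).
\]
Let $\eta\in C_c^\infty(B_{\rho_j})$ equal $1$ on $B_{\rho_{j+1}}$, with $0\le\eta\le1$ and $|\nabla\eta|\le2^{j+3}$. Define $f$ and $Y$ with $t=t_j$.

We write $X_1\lesssim X_2$ if $X_1\le e^{C\Xi(j+1)}X_2$. Thus $k$, $2^{k(j+1)}$, $s$, $1/a$ and $|\nabla\eta|$ are $\lesssim1$. So are $w$ and $1/w$ on $D_j$, because $w=h^a$. By Lemma \ref{energy} and \eqref{Q},
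\begin{equation}\label{en}
\int\eta^2|\di Y|+\int\eta^2f^{k-1}\big(Q+|\Pi\nabla F|^2+\beta|\nabla F|^2\big)\lesssim\mu_j .
\end{equation}

We apply Lemma \ref{dc} to
\[
V=\eta^2Y,\qquad\omega=\eta f^k\,du .
\]
The form $d\omega=f^kd\eta\wedge du+k\eta f^{k-1}dF\wedge du$ does not involve $F_\nu$, since $|dF\wedge du|=w|\Pi\nabla F|$. Hence \eqref{Q} and \eqref{en} give $\|\omega\|_\infty\lesssim1$ and
\[
\|V\|_2^2+\|\di V\|_1+\|\omega\|_2^2+\|d\omega\|_2^2\lesssim\mu_j .
\]
With $\vartheta=1/(2n')$ we conclude that $|\int\omega(V)|\lesssim\mu_j^{1+\vartheta}$. On the other hand,
\[
\omega(V)=\eta^3w\Big(\frac{f^{2k+1}}{k+1}-\frac\beta hf^{2k}F_\nu\Big).
\]
For the last term, H\"older's inequality, Lemma \ref{known}(1) and \eqref{en} give
\[
\beta\int\eta^3f^{2k}|F_\nu|\le C\big\|\sqrt\beta\,\eta f^kF_\nu\big\|_2\;\mu_j^{1/n'}\big\|\sqrt\beta\,\eta f^k\big\|_{W^{1,2}}\lesssim\mu_j^{1+1/n'} .
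\]
Therefore $\int\eta^3f^{2k+1}\lesssim\mu_j^{1+\vartheta}$. On $D_{j+1}$ we have $\eta=1$ and $f\ge2^{-j-3}$. It follows that
\[
\mu_{j+1}\le b^{j+1}\mu_j^{1+\vartheta},\qquad b=e^{C\Xi}.
\]
If $\mu_0\le b^{-1/\vartheta-1/\vartheta^2}$, induction gives $\mu_j\le b^{-j/\vartheta}\mu_0\to0$. Then $F\le1/2$, that is $h\le1$, on $B_{1/2}$. Since $D_0=\{h>1-\delta/4\}\cap B_1$, the lemma is proved.
\end{proof}

Lemmas \ref{small} and \ref{dg} prove Proposition \ref{step} in this case, for any $N\ge3K+C_2$.

\subsection{The case $p\ge2$ and $m\ge1$}\label{s34}
Now $a\le1$ and $a\le\beta$. The iteration would lose a factor as $m\to\infty$, so we use a maximum principle in three points. Suppose that $h(x_0)>1$. Put
\[
K=6000n,\qquad\varepsilon=\frac{16}L,\qquad D=\frac4{K\varepsilon}\le\frac L4,\qquad\sigma=a\delta,\qquad\psi=\frac{8r^2}{L^2}.
\]
We take $N\ge10^4nK$. Then $K\varepsilon\le1/4$, $\beta\varepsilon\le16/N$, and $|\nabla\psi|\le\varepsilon$, $\Delta\psi<\varepsilon$ on $B_{L/2}$. Also $w\le(1+\delta)^a\le1+\sigma$ on $B_L$. Define $\Theta$ by
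\[
\Theta(0)=0,\qquad\Theta'(0)=\tfrac14,\qquad\Theta''(\ell)=K\varepsilon\min\{\ell-1,1\}.
\]
Then $\Theta'\ge1/8$ and $\Theta'(\ell)\ge K\varepsilon(\ell-2)$, so that $\Theta(D)\ge3D/2$. With $\ell=t_1+t_2$ let
\[
G(t_1,t_2,z)=\ell+\sigma\Big[\big(\psi(z)-\tfrac12\big)\ell+\Theta(\ell)+\varepsilon(t_1-t_2)^2\Big].
\]
For $t_1,t_2\ge0$ with $\ell\le D$, the derivatives $G_i=\partial G/\partial t_i$ satisfy
\begin{equation}\label{Gi}
G_i\ge1-\sigma/2\ge1/2,\qquad|G_1-G_2|\le4\sigma\varepsilon\ell .
\end{equation}

\emph{Step 1: the maximum point.} We maximize
\[
Z=u(y)-u(x)-G\big(d(x,z),d(z,y),z\big)
\]
over $z\in\overline{B_{L/2}}$ and $d(x,z)+d(z,y)\le D$. The maximum is positive. To see this, take $z=x_0$ and $x,y=\exp_{x_0}(\mp t\nu)$ with $t$ small, and use $w(x_0)>1$. If $\ell=0$, $\ell=D$ or $r(z)=L/2$, then $G\ge(1+\sigma)\ell$, and so $Z\le0$. Hence none of these occurs at a maximum point $(x,y,z)$.

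Next, $t_1=d(x,z)$ and $t_2=d(z,y)$ are both positive. Indeed, if $t_2=0$, moving $z$ towards $x$ along a minimizing geodesic changes $G$ at a rate at most $\sigma(\varepsilon\ell-4\varepsilon\ell)<0$. The case $t_1=0$ is symmetric.

Let $\gamma_1$ and $\gamma_2$ be unit speed minimizing geodesics from $x$ to $z$ and from $z$ to $y$. Let $e_1,e_2$ be their velocities at $z$. Since $G_i>0$, in any variation we may replace the two distances by the lengths of the varied curves. The first variation gives $\nabla u(x)=G_1\gamma_1'$ and $\nabla u(y)=G_2\gamma_2'$. In particular $u$ is smooth near $x$ and $y$. By \eqref{Gi}, \eqref{norm} and Bernoulli's inequality,
\begin{equation}\label{hxy}
h(x),\,h(y)\ge1-\delta/2,\qquad|h(x)-h(y)|\le4m|G_1-G_2|\le16\delta\varepsilon\ell .
\end{equation}

\emph{Step 2: second variations.} Put $P=\Theta''(\ell)+2\varepsilon$. Moving $y$ alone along $\gamma_2$ gives $w_\nu(y)\le\sigma P$. Likewise $-w_\nu(x)\le\sigma P$. By \eqref{H},
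\begin{equation}\label{Hxy}
G_2H(y)\ge G_2h(y)-\beta\delta P,\qquad G_1H(x)\le G_1h(x)+\beta\delta P .
\end{equation}

Let $\theta=(1-\delta/2)/(n-1)$ and $\bar h=(n-1)(\theta^2+\kappa)/(2\theta)$. Since $h_0\le1-\delta$, we have $0<\bar h\le1-3\delta/4$. Given $E\in T_zM$, we vary $\gamma_2$ by the exponential map along the field
\[
e^{\theta\tau}E^\perp(\tau)+(1-\tau/t_2)\la E,e_2\ra\gamma_2'.
\]
Here $\tau$ is the distance from $z$, and $E^\perp(\tau)$ is the parallel transport of the component of $E$ normal to $e_2$. We vary $\gamma_1$ in the same way, with $e^{-\theta\tau}$, $t_1$, $e_1$ in place of $e^{\theta\tau}$, $t_2$, $e_2$. Both variations move $z$ along $\exp_z(\,\cdot\,E)$. The first derivatives of the lengths are $t_1'=\la E,e_1\ra$ and $t_2'=-\la E,e_2\ra$. Summing over an orthonormal basis of vectors $E$, the second variation formula and the Ricci bound give
\[
\sum t_1''\le\bar h\,(1-e^{-2\theta t_1}),\qquad\sum t_2''\le\bar h\,(e^{2\theta t_2}-1).
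\]
The second derivatives of $u(y)$ and of $u(x)$ sum to $e^{2\theta t_2}G_2H(y)$ and $e^{-2\theta t_1}G_1H(x)$. Thus $\sum Z''\le0$ yields
\begin{align*}
&e^{2\theta t_2}G_2\big(H(y)-\bar h\big)-e^{-2\theta t_1}G_1\big(H(x)-\bar h\big)\\
&\quad\le\bar h(G_1-G_2)+\sigma\Big[\Theta''|e_1-e_2|^2+2\varepsilon|e_1+e_2|^2+2\la\nabla\psi,e_1-e_2\ra+\ell\Delta\psi\Big]\\
&\quad\le\sigma\big(4\Theta''_++12\varepsilon+5\varepsilon\ell\big).
\end{align*}

\emph{Step 3: the contradiction.} Let $T=G_2(h(y)-\bar h)$. By \eqref{Gi} and \eqref{hxy}, we have $T\ge\delta/8$ and $G_1(h(x)-\bar h)\le T+40\delta\varepsilon\ell$. By \eqref{Hxy}, the left side of the last display is at least
\[
\big(e^{2\theta t_2}-e^{-2\theta t_1}\big)(T-\beta\delta P)-2e^{-2\theta t_1}\beta\delta P-40\delta\varepsilon\ell .
\]
Here $\beta|P|\le1/16$ and $e^{2\theta t_2}-e^{-2\theta t_1}\ge1-e^{-\ell/(n-1)}\ge\min\{\ell,1\}/n$. Moreover
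\[
45\varepsilon\ell\le\frac{180}K\min\{\ell,1\}\le\frac{\min\{\ell,1\}}{32n}.
\]
Dividing by $\delta$ and using $a\le\min\{1,\beta\}$, we obtain
\[
\frac{\min\{\ell,1\}}{32n}\le\beta\big(2e^{-2\theta t_1}P+4\Theta''_++12\varepsilon\big).
\]
If $\ell\le1/2$, the right side is at most $\beta\varepsilon\big(12-(K-4)/e\big)<0$. If $\ell\ge1/2$, it is at most $7K\beta\varepsilon\le112K/N<1/(64n)$. Both cases are impossible, and Proposition \ref{step} is proved.\qed

\subsection{Proof of Theorem \ref{t1}}\label{s35}
Suppose $h(o)>h_0+y$ for some $y>0$. Put $y_j=2^jy$ and $L_j=N\Lambda/(h_0+y_j)$. We claim that $R\le\sum_{j\ge0}L_j$.

Assume not, and start from $x_0=o$. Given $x_j$ with $h(x_j)>h_0+y_j$, multiply the metric by $(h_0+y_j)^2$ and apply Proposition \ref{step} with $\delta=y_j/(h_0+y_j)$. This produces $x_{j+1}\in B_{L_j}(x_j)$ with $h(x_{j+1})>h_0+2y_j$. All the points $x_j$ lie in a compact subset of $B_R(o)$, and $h(x_j)\to\infty$. This contradicts the continuity of $h$. Hence
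\[
R\le\sum_{j\ge0}\frac{N\Lambda}{h_0+2^jy}\le4N\Lambda\int_y^\infty\frac{dt}{t(h_0+t)}.
\]
The integral equals $h_0^{-1}\log(1+h_0/y)$ if $\kappa>0$, and $1/y$ if $\kappa=0$. In both cases $h_0+y\le\Phi_\kappa\big(R/(4N\Lambda)\big)$. The theorem follows with $C_n=4N$.\qed

\section{Gradient estimates for small $q$}\label{s4}
For $q\ge q_0(n)>0$, Theorem \ref{t2} follows from Theorem \ref{t1}. For small $q$ we verify the hypothesis of Lemma \ref{dg} in a different way, through a bound on the oscillation of $u$. In this section
\[
\epsilon=p-1<q\le\tfrac12,\qquad\lambda=q/m\ge1 .
\]

\subsection{Two integral inequalities}
\begin{lem}\label{mv}
Let $h_0\le1$, $\rho\ge1$, and $h\le2$ on $B_{2\rho}(x)$. If $\phi=(\pm u-t)_+$ with $t\in\mathbb R$, and $\gamma\ge2\epsilon$, then
\[
\sup_{B_\rho(x)}\phi^\gamma+\fint_{B_\rho(x)}|\nabla\phi^\gamma|\le C(n,\rho)\fint_{B_{2\rho}(x)}\phi^\gamma .
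\]
\end{lem}

\begin{proof}
Let $\alpha=\gamma-\epsilon\ge\gamma/2$, and let $S=\alpha w/\phi$ on $\{\phi>0\}$. We have $|\Delta_pu|\le2w^\epsilon$. Test the equation with $((\phi+\varsigma)^\alpha-\varsigma^\alpha)\eta^p$ and let $\varsigma\downarrow0$. This gives
\[
\int\phi^\gamma(S\eta)^p\le2\int\phi^\gamma(S\eta)^{p-1}(\eta+|\nabla\eta|).
\]
Two applications of H\"older's inequality now yield
\[
\int\eta|\nabla\phi^\gamma|\le2\int\phi^\gamma S\eta\le4\big\|\eta+|\nabla\eta|\big\|_\infty\int_{\operatorname{supp}\eta}\phi^\gamma .
\]
This bounds the gradient term. The constant does not depend on $\gamma$ or $p$. Moser's iteration over the exponents $\gamma(n/(n-1))^j$, with the Sobolev inequality of Lemma \ref{known}(2), bounds the supremum.
\end{proof}

\begin{lem}\label{sz}
Suppose that $v=t-u>0$ and $h\le2$ on an open set. For $0<\gamma\le1$ and smooth compactly supported $\eta\ge0$,
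\begin{align*}
\gamma\int v^{\gamma-1}w^{p+q}\eta\le{}&\frac{n-1}n\int v^\gamma w^{2q}\eta\\
&+\int v^\gamma w^{2\epsilon}\Big((n-1)\kappa\eta+|\nabla^2\eta|+\Big(4+\frac{2\gamma w}v\Big)|\nabla\eta|\Big).
\end{align*}
\end{lem}

\begin{proof}
Let $X=w^\epsilon\nu$ and $W=\nabla_XX-w^qX$ on $\{w>0\}$. The endomorphism $\nabla X$ is the product of a positive definite and a symmetric one, so its eigenvalues are real. Hence $\tr(\nabla X)^2\ge w^{2q}/n$, and \eqref{vf} gives
\[
-\di W\le\tfrac{n-1}nw^{2q}+(n-1)\kappa w^{2\epsilon}.
\]
Suppose first that $w>0$ on the support of $\eta$, and test with $v^\gamma\eta$. We have
\begin{align*}
\la W,\nabla v^\gamma\ra&=\gamma v^{\gamma-1}\big(w^{p+q}-\tfrac\epsilon pX(w^p)\big),\\
\la W,\nabla\eta\ra&=X(X\eta)-\nabla^2\eta(X,X)-w^qX\eta .
\end{align*}
Since $\di(v^{\gamma-1}X)=(1-\gamma)v^{\gamma-2}w^p+v^{\gamma-1}w^q\ge0$, integration by parts gives
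\begin{align*}
-\int v^{\gamma-1}\eta\,X(w^p)&\ge\int v^{\gamma-1}w^pX\eta,\\
\int v^\gamma X(X\eta)&=\int\big(\gamma v^{\gamma-1}w^p-v^\gamma w^q\big)X\eta .
\end{align*}
The lemma follows from $|X\eta|\le w^\epsilon|\nabla\eta|$ and $w^q\le2w^\epsilon$.

In general we test with $\chi(w)v^\gamma\eta$, where $\chi=0$ on $[0,1/j]$, $\chi=1$ on $[2/j,\infty)$ and $0\le\chi'\le2j$. Note that $\la W,\nabla w\ra\ge\epsilon w^{2\epsilon-1}w_\nu^2-w^{q+\epsilon}|w_\nu|$. So the terms containing $\chi'$ add to the left side a quantity at least
\[
\int\chi'\Big(c'\eta w^{2\epsilon-1}w_\nu^2-C'(\eta+|\nabla\eta|)w^{2\epsilon}|w_\nu|\Big)\ge-C''\int\chi'w^{2\epsilon+1}\Big(\eta+\frac{|\nabla\eta|^2}\eta\Big),
\]
with positive constants independent of $j$. The function $|\nabla\eta|^2/\eta$ is bounded, so the last integral is $O(j^{-2\epsilon})$. Now let $j\to\infty$.
\end{proof}

\subsection{An oscillation bound}
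\begin{prop}\label{step2}
There are $N_1=N_1(n)$ and $q_0=q_0(n)>0$ with the following property. Let $q\le q_0$, $\sqrt\kappa\le1/N_1$ and $L=N_1\lambda$. If $u$ is a solution near $\overline{B_L}$ with $h\le3/2$ on $B_L$, then $h(x_0)\le1$.
\end{prop}

\begin{proof}
Put $\tau=e^{-5C_2}/16$ and $\rho=4n/\tau$. We shall choose, in this order and depending only on $n$, a small $\theta$, a large $k\ge1/\theta$, a large $N_1\ge200\rho$ and a small $q_0$. The constants $C$ do not depend on $k$, $N_1$ or $q_0$, nor on $\theta$ until it is fixed. Since $L\le N_1a$ and $a\ge1/q_0$, we may assume $L\le2^a$.

\emph{Step 1: reduction.} Testing \eqref{hj} with $(u-\inf_{B_2}u)\min\{1,(2-r)_+\}^p$ and using H\"older's inequality gives $\int_{B_1}w\le2|B_2|\osc_{B_2}u$. Hence
\[
|\{h>7/8\}\cap B_1|\le4^a|B_2|\osc_{B_2}u.
\]
Here $\Xi\le5a$. By Lemma \ref{dg} with $\delta=1/2$, it is enough to prove
\begin{equation}\label{goal}
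\osc_{B_2}u\le(4\tau)^a .
\end{equation}

\emph{Step 2: a barrier.} Fix $x\in B_{L/8}$, and write $r_x=d(x,\cdot)$. Let
\[
U(t)=\int_\rho^t\Big(\frac\tau2+\frac\lambda{L/2-t'}\Big)^adt',\qquad\rho\le t<L/2 .
\]
Then $U\to\infty$ as $t\to L/2$. Since $\Delta r_x<\tau/2$ for $r_x\ge\rho$, and $\beta<\lambda$, we have $\Delta_pU(r_x)<|\nabla U(r_x)|^q$. As $U'>0$, the function $u-U(r_x)$ has no local maximum in $\{\rho<r_x<L/2\}$. For $t\le L/4$ we have $U(t)\le L\tau^a\le T:=(2\tau)^a$. Thus
\[
\sup_{B_{L/8}}u\le\sup_{B_\rho(x)}u+T.
\]
Define $v=\sup_{B_{L/8}}u+T-u$. Then $T\le v\le4^a$ on $B_{L/8}$, and $\inf_{B_\rho(x)}v\le2T$.

Let $\gamma=kq$ and $\gamma'=\gamma+2\epsilon$. For small $q_0$ we have $\gamma'\le1$. Put $\zeta=v^{\gamma'}$, and suppose $B_{2\rho}(x)\subset B_{L/8}$. Lemma \ref{mv}, applied to $(3T-v)_+$ with exponent $1$, shows that $\{v<3T\}$ fills at least a fraction $1/C$ of $B_{2\rho}(x)$. Lemma \ref{mv} applied to $v$, and the Poincar\'e inequality applied to $(\zeta-(3T)^{\gamma'})_+$, give
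\begin{gather}
\sup_{B_\rho(x)}\zeta+\fint_{B_\rho(x)}|\nabla\zeta|\le C\fint_{B_{2\rho}(x)}\zeta,\label{loc1}\\
\fint_{B_{2\rho}(x)}\zeta\le C\fint_{B_{2\rho}(x)}|\nabla\zeta|+3T^{\gamma'}.\label{loc2}
\end{gather}

\emph{Step 3: using the factor $(n-1)/n$.} Put
\[
S=\gamma w/v,\qquad\Sigma=S^{p+q},\qquad b=(v/\gamma)^m .
\]
Then $h=bS^m$ and $S\zeta\le|\nabla\zeta|\le2S\zeta$. Also $2\tau\le b\le8$, because $m\le\gamma\le1$. Let $\eta\ge0$ be smooth with compact support in $B_{L/8}$, and set
\[
\mathcal E=\int\zeta\big((1+\Sigma)(\kappa\eta+|\nabla\eta|)+S^{2\epsilon}|\nabla^2\eta|\big).
\]
Multiply the inequality of Lemma \ref{sz} by $\gamma^{2\epsilon}$. Also test \eqref{hj} with $\gamma^{\epsilon-m}v^{\gamma+q}\eta$. The two results are
\begin{gather*}
\int\zeta b\Sigma\eta\le\frac{n-1}n\int\zeta b^2S^{2q}\eta+C\mathcal E,\\
\int\zeta b^2S^q\eta\le\Big(1+\frac1k\Big)\int\zeta bS^p\eta+C\mathcal E .
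\end{gather*}
If $q_0$ is small in terms of $\theta$, then for all $S\ge0$,
\begin{equation}\label{elem}
S^{2q}\le(1+\theta)S^q+\theta\Sigma,\qquad\max\{S,S^p\}\le(1+\theta)\Sigma+\theta .
\end{equation}
For the first inequality, note that $S^q>1+\theta$ forces $S^{1/2}\ge1/\theta$. For the second, $S^{2q}<1/(1+\theta)$ forces $S\le\theta$. Combining the last three displays gives
\[
\int\zeta b\Sigma\eta\le\frac{n-1}n(1+C\theta)\int\zeta b\Sigma\eta+C\theta\int\zeta\eta+C\mathcal E.
\]
For small $\theta$ we conclude that
\begin{equation}\label{key}
\int\zeta\Sigma\eta\le C\theta\int\zeta\eta+C\mathcal E .
\end{equation}

\emph{Step 4: the weight.} Take a maximal $1$-separated set $\{x_i\}$, with cut-off functions $\phi_i$ from Lemma \ref{known}(3). Let $\tilde r=\sum r(x_i)\phi_i/\sum\phi_i$. Then $|\tilde r-r|\le2$ and $|\nabla\tilde r|+|\Delta\tilde r|\le C$. Applying \eqref{boch} to a cut-off function times $d\tilde r$, we get
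\begin{equation}\label{hess}
\fint_{B_\rho(x)}|\nabla^2\tilde r|^2\le C\qquad\text{for all }x.
\end{equation}
Let $L'=L/16$ and $\eta=e^{-\theta\tilde r}\chi(\tilde r-L')$, where $\chi$ is a fixed smooth function decreasing from $1$ to $0$ on $[2,3]$. On $B_{L'}$ the function $\eta$ is comparable to $e^{-\theta r}$, and
\[
|\nabla\eta|\le C\theta e^{-\theta r},\qquad|\nabla^2\eta|\le C\theta e^{-\theta r}(1+|\nabla^2\tilde r|).
\]
Elsewhere these bounds hold without the factor $\theta$, and $\eta=0$ outside $B_{L'+5}$. Put
\begin{gather*}
I=\int_{B_{L'}}\zeta\Sigma e^{-\theta r},\qquad J=\int_{B_{L'}}\zeta e^{-\theta r},\\
\mathcal T=e^{-\theta L'}\int_{B_{L'+4\rho}}\zeta\big(1+\Sigma+|\nabla^2\tilde r|^2\big).
\end{gather*}
Cover $B_{L'}$ by the balls $B_\rho(x)$ centered at a maximal $\rho$-separated subset. The doubled balls have bounded overlap, and $e^{-\theta r}$ varies by a bounded factor on each. Summing over this cover, \eqref{loc1} and \eqref{hess} give
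\[
\int_{B_{L'}}\zeta|\nabla^2\tilde r|^2e^{-\theta r}\le CJ+C\mathcal T.
\]
We have $S^{2\epsilon}|\nabla^2\tilde r|\le1+\Sigma+|\nabla^2\tilde r|^2$, and $\kappa\le\theta$ for large $N_1$. So \eqref{key} becomes
\[
I\le C\theta(I+J)+C\mathcal T .
\]
Summing \eqref{loc2} over the cover and using \eqref{elem} gives
\[
J\le C(I+\theta J)+CT^{\gamma'}\int_{B_L}e^{-\theta r}+C\mathcal T .
\]
We now fix $\theta$ so small that the terms $\theta I$ and $\theta J$ can be absorbed. For large $N_1$ we have $h_0\le\theta/2$, hence $\int e^{-\theta r}\le C|B_1|$. Therefore
\begin{equation}\label{J}
J\le CT^{\gamma'}|B_1|+C\mathcal T .
\end{equation}

\emph{Step 5: conclusion.} Since $a\gamma'\le(k+2)\lambda$, we have $\zeta\le4^{(k+2)\lambda}$. Since $S^m=h/b\le1/\tau$, we have $\zeta\Sigma\le\tau^{-2\lambda}|\nabla\zeta|$. By \eqref{loc1}, \eqref{hess} and volume comparison,
\[
\mathcal T\le Ce^{-\theta N_1\lambda/16}\,4^{(k+2)\lambda}\tau^{-2\lambda}(N_1\lambda)^ne^{n\lambda}|B_1| .
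\]
If $N_1$ is large in terms of $n$ and $k$, this is at most $\tau^{(k+2)\lambda}|B_1|\le T^{\gamma'}|B_1|$ for every $\lambda\ge1$. Then \eqref{loc1} and \eqref{J} give $\sup_{B_2}\zeta\le C_3T^{\gamma'}$, where $C_3$ does not depend on $k$. Choose $k$ with $2^k\ge C_3$. As $\gamma'\ge km$, we obtain $0<v\le2^aT=(4\tau)^a$ on $B_2$. This proves \eqref{goal}.
\end{proof}

\subsection{Proof of Theorem \ref{t2}}
Let $q\le q_0$, and suppose $h(o)>y$, where $y>0$ and $y\ge N_1\sqrt\kappa$. We argue as in Section \ref{s35}, with $y_j=(3/2)^jy$ and $L_j=N_1\lambda/y_j$. If $\sum L_j<R$, Proposition \ref{step2} and scaling produce points $x_j$ in a compact subset of $B_R(o)$ with $h(x_j)>y_j$, which is impossible. So $R\le3N_1\lambda/y$. Hence
\[
h(o)\le\max\{N_1\sqrt\kappa,\ 3N_1\lambda/R\}.
\]
For $q\ge q_0$ we use Theorem \ref{t1} and $q+1\le(1+1/q_0)q$.\qed

\section{Sharpness and applications}\label{s5}
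\subsection{Proof of Theorem \ref{t3}}
In the space of curvature $-\kappa$, let $r$ be the distance from a point $x_0$ with $d(x_0,o)=R$. The mean curvature $H(r)$ of the spheres is $h_0\coth(\sqrt\kappa r)$, or $(n-1)/r$ if $\kappa=0$. It is decreasing in $r$. For $0<r<2R$ define
\[
\frac1{h(r)}=\frac1\beta\int_r^{2R}\exp\Big(-\frac1\beta\int_r^tH\Big)dt,\qquad u=\int_R^rh(t)^a\,dt .
\]
Then $H=h-\beta h'/h$. So $u$ solves \eqref{hj} on $\{0<r<2R\}$, a set which contains $B_R(o)$. Put $H_*=H(2R)$. We have $H_*\ge\Phi_\kappa(4R)\ge h_0$. Since $x/(1-e^{-xt})$ is increasing in $x$,
\[
h(R)\ge\frac{H_*}{1-e^{-H_*R/\beta}}\ge\max\big\{\Phi_\kappa(4R),\ \Phi_\kappa(R/\beta)\big\}.
\]
Finally, $\min\{4,1/\beta\}\le5/(1+\beta)=5m/q$.\qed

\subsection{Proofs of the corollaries}
The upper bound in Corollary \ref{c1} follows from Theorem \ref{t2} on the balls $B_{R/2}(x)$, $x\in B_{R/2}(o)$, because $q/m\ge1$. The lower bound is Theorem \ref{t3} with $\kappa=0$.

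A $p$-harmonic function is of class $C^1$ by \cite{To}. So Corollary \ref{c2} is Theorem \ref{t1} with $q=p$, applied to $u=-(p-1)\log v$.

For Corollary \ref{c3} we use the following theorem of Chen and Lien \cite{CL}. If $u$ is a locally Lipschitz weak solution of the flow on an open set $\Omega$, and $D\Subset\Omega$ is a domain, then there are solutions $u_p$ of $\Delta_pu_p=|\nabla u_p|^p$ near $\overline D$ which converge to $u$ uniformly on $\overline D$ as $p\downarrow1$. They have the form $-(p-1)\log v_p$ with $v_p$ positive and $p$-harmonic. Take $D=B_{R'}(o)$ with $R'<R$. By Theorem \ref{t1},
\[
|\nabla u_p|(x)\le(n-1)\sqrt\kappa+\frac{C_n(p+1)}{R'-d(o,x)}\qquad\text{on }D.
\]
Local Lipschitz bounds pass to uniform limits. It remains to let $p\downarrow1$ and then $R'\uparrow R$.\qed

\end{document}
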